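\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tod}{\xrightarrow[n\to\infty]{\mathrm{(d)}}}

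\title[Capacity of the range in all dimensions]{Limit theorems for the capacity of the range\\ of stable random walks in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We determine the fluctuations of the capacity of the range of every transient symmetric random walk on $\Z^d$ attracted to a non-degenerate $\alpha$-stable law. The limit is normal if $d/\alpha\ge5/2$. It is a renormalized self-interaction of the stable process if $2\le d/\alpha<5/2$, and it is given by the equilibrium energy of the stable path if $d/\alpha<2$. This settles conjectures of Cygan, Sandri\'c and \v{S}ebek and removes their assumption of one-step loops. We deduce the central limit theorem for all aperiodic symmetric walks in dimensions $d\ge5$, with no moment condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{X_i\}_{i\ge1}$ be i.i.d.\ random variables in $\Z^d$, $d\ge1$, and let $S_n=S_0+X_1+\dots+X_n$. Under $\bP_x$ the walk starts at $x$, and $\bP=\bP_0$. We write $p_n(x)=\bP(S_n=x)$ and $G=\sum_{n\ge0}p_n$. For $A\subset\Z^d$ let $T_A$ and $T_A^+$ be the first times $n\ge0$ and $n\ge1$, respectively, at which $S_n\in A$. If the walk is transient and $A$ is finite, the equilibrium measure and the capacity of $A$ are
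\[
e_A(x)=\one_A(x)\,\bP_x(T_A^+=\infty),\qquad \Capa(A)=\sum_{x\in A}e_A(x).
\]
Put $\cR[m,n]=\{S_m,\dots,S_n\}$ and $\cR_n=\cR[0,n]$. This article is about the limit laws of
\[
\cC_n=\Capa(\cR_n).
\]
We work under the following assumptions.
\begin{itemize}
\item[(\textbf{A1})] The walk is aperiodic: the support of $p_1$ generates the group $\Z^d$.
\item[(\textbf{A2})] The walk is symmetric and transient.
\item[(\textbf{A3})] For some $0<\alpha\le2$ and some function $b$, regularly varying with index $1/\alpha$, the sequence $S_n/b(n)$ converges in law to an $\alpha$-stable vector $U_1$ that is not supported on a hyperplane.
\end{itemize}
We take $b$ continuous and strictly increasing with $b(0)=0$, and we set $\rho=d/\alpha$. Transience is automatic if $\rho>1$ and impossible if $\rho<1$. Walks of period two are allowed.

Cygan, Sandri\'c and \v{S}ebek \cite{CSS} proved a central limit theorem for $\cC_n$ when $\rho>5/2$ and, in addition, $p_1(0)>0$. They asked whether the last condition can be dropped. They also conjectured a normal limit for $\rho=5/2$ and a non-normal limit for $2\le\rho<5/2$; see also \cite{CSS2}. We answer the question, prove both conjectures, and treat the remaining values $1\le\rho<2$.

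Let $\{U_t\}_{t\ge0}$ be the limiting stable process, with $\bE[e^{\ii\xi\cdot U_t}]=e^{-t\psi(\xi)}$, and let $q_t$ be the density of $U_t$. Put
\[
u(y)=\int_0^\infty q_t(y)\,dt,\qquad u^\delta(y)=\int_\delta^\infty q_t(y)\,dt .
\]
The normalizations involve the sequences
\[
h(n)=\frac{n^3}{b(n)^{d}},\qquad L(n)=\sum_{k=1}^n\frac{k}{b(k)^{d}},\qquad g(n)=\sum_{k=1}^n\frac{k^4}{b(k)^{2d}},
\]
as well as $c_n=\bE[\cC_n]$ and $\mu_n=c_n/n$. The sequence $\mu_n$ decreases to a limit $\mu$.

\begin{theorem}\label{T1}
Assume \textup{(\textbf{A1})--(\textbf{A3})} and $\rho\ge5/2$. Then $\mu>0$ and
\begin{equation}\label{CLT}
\frac{\cC_n-\bE[\cC_n]}{\sqrt{\Var(\cC_n)}}\tod\cN(0,1).
\end{equation}
\begin{itemize}
\item[(i)] If $g(\infty)<\infty$, which is always so for $\rho>5/2$, then $\Var(\cC_n)\sim\sigma^2n$ for some $\sigma>0$.
\item[(ii)] If $g(\infty)=\infty$, then $\Var(\cC_n)\sim4\mu^4\Lambda\,n\,g(n)$. Here $\Lambda\in(0,\infty)$ is given by
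\[
\Lambda=\frac1{(2\pi)^{2d}}\iint_{1<\psi_1+\psi_2\le e}\frac{\psi_1+\psi_2}{\psi_1^3\psi_2^3}\Big(\frac{\psi_1+\psi_2}{2\psi_+}+\frac{\psi_1+\psi_2}{2\psi_-}-1\Big)d\xi_1d\xi_2,
\]
where $\psi_j=\psi(\xi_j)$ and $\psi_\pm=\psi(\xi_1\pm\xi_2)$.
\end{itemize}
\end{theorem}

The conjecture in \cite{CSS} is printed with $k^2$ in place of $k^4$ in $g(n)$. That series converges for $\rho=5/2$, so the exponent has to be corrected as above.

\begin{theorem}\label{T2}
Assume \textup{(\textbf{A1})--(\textbf{A3})} and $2\le\rho<5/2$. The limit
\[
\gamma=\lim_{\delta\to0}\iint_{0<s<t<1}\big(u^\delta(U_t-U_s)-\bE[u^\delta(U_t-U_s)]\big)\,ds\,dt
\]
exists in $L^2$, and it is neither constant nor normal. Moreover,
\[
\frac{\cC_n-\bE[\cC_n]}{\mu_n^2\,h(n)}\tod-2\gamma,
\]
with convergence of the variances. If $L(\infty)<\infty$, which is always so for $\rho>2$, then $\mu>0$. Otherwise $\mu_n\sim(2q_1(0)L(n))^{-1}$.
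\end{theorem}

For a kernel $f$ and a compact set $K$ let $I(f,K)=\inf_\sigma\iint f(x-y)\,\sigma(dx)\sigma(dy)$, the infimum being over probability measures on $K$. Let $\cK$ be the closure of $\{U_t:0\le t\le1\}$. Thus $1/I(u,\cK)$ is the capacity of the stable path. We also put
\[
\tilde u(y)=\int_0^\infty\big(q_t(y)-\one_{\{t\ge1\}}q_t(0)\big)\,dt,\qquad t_n=\sum_{k\ge n}p_k(0).
\]

\begin{theorem}\label{T3}
Assume \textup{(\textbf{A1})--(\textbf{A3})} and $\rho<2$.
\begin{itemize}
\item[(i)] If $\rho>1$, then $\displaystyle\frac{n}{b(n)^d}\,\cC_n\tod\frac1{I(u,\cK)}$.
\item[(ii)] If $\rho=1$, then $\displaystyle\frac{b(n)^d\,t_n^2}{n}\Big(\cC_n-\frac1{t_n}\Big)\tod-I(\tilde u,\cK)$.
\end{itemize}
Both limits are a.s.\ finite and are not constant.
\end{theorem}

In high dimensions (\textbf{A3}) can be dispensed with.

\begin{corollary}\label{C4}
Every aperiodic symmetric random walk on $\Z^d$, $d\ge5$, satisfies \eqref{CLT}.
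\end{corollary}

Symmetry is used throughout, and we make no claim about non-symmetric walks.

\subsection*{Outline of the proof}
The failure of additivity of the capacity is measured by the error term
\[
\chi(A,B)=\Capa(A)+\Capa(B)-\Capa(A\cup B).
\]
Under (\textbf{A3}) alone no pointwise asymptotics of $G$ are available, so we study $\chi$ through energies and Fourier transforms. The main step is Proposition \ref{main}. It says that for two independent ranges and $2\le\rho\le5/2$ the error term is close in $L^2$ to $2\mu_n^2\sum_{i,j}G(S_i-S'_j)$. Consequently $\cC_n$ fluctuates like $-2\mu_n^2J_n$, where
\[
J_n=\sum_{0\le i<j\le n}G(S_j-S_i).
\]
For $\rho<5/2$ this gives Theorem \ref{T2} by the invariance principle. For $\rho=5/2$ the approximation holds with a polynomial rate, and we compute $\Var(J_n)$ by a martingale approximation in the manner of Gordin \cite{Gordin}. One-step loops are replaced by a single long back-and-forth excursion (Lemma \ref{pos}), a variant of the backtracks and loops used in \cite{ASSd,CSS}. For $\rho<2$ we show that a slight thickening of the range hardly changes its capacity.

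\subsection*{Literature overview and related results}
The law of large numbers for $\cC_n$ goes back to Jain and Orey \cite{JO}. For the simple random walk the limit laws were found by Asselah, Schapira and Sousi for $d\ge6$ \cite{ASSd} and $d=4$ \cite{ASS4}, and by Chang \cite{Chang} for $d=3$. Schapira \cite{Sch} settled $d=5$ for symmetric walks with a finite fifth moment. For walks on groups see \cite{MSS}. For stable walks the theorem of \cite{CSS} was strengthened to a functional limit theorem \cite{CSS2} and to an almost sure invariance principle \cite{CSS3}, in both cases for $\rho>5/2$ and $p_1(0)>0$. To our knowledge, no limit law was known for $\rho\le5/2$ and $\alpha<2$.

Our results parallel those for the cardinality of the range, due to Jain and Pruitt \cite{JP}, Le Gall \cite{LG} and Le Gall and Rosen \cite{LGR}. We borrow the dyadic scheme of \cite{LG} and the moment method of \cite{LGR}. The identity behind Lemma \ref{dec}, and the form of the approximation in Proposition \ref{main}, appear in \cite{ASS4} for the simple walk on $\Z^4$. The proof of that approximation relies there on Lawler's non-intersection estimates, which we do not use. For isotropic processes, functionals such as $\gamma$ were studied by Chen and Rosen \cite{CR}.

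\section{Preliminary estimates}

We assume (\textbf{A1}) and (\textbf{A2}) from now on, and (\textbf{A3}) whenever $b$ or $\rho$ appears. The letters $c,C$ denote positive constants that may change from line to line. We write $\sd(Y)=\sqrt{\Var(Y)}$, and a prime marks an independent copy of the walk. Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT} are used without comment. We split the Green function as $G=G^{<r}+G^{\ge r}$, where $G^{<r}=\sum_{l<r}p_l$.

\subsection*{Fourier estimates}
Let $\T=[-\pi,\pi]^d$, and let $\int F$ stand for $(2\pi)^{-d}\int_\T F(\theta)\,d\theta$. Put $\phi(\theta)=\bE[\cos(\theta\cdot X_1)]$ and $w=1-\phi$. By (\textbf{A3}),
\begin{equation}\label{wlim}
t\,w(\xi/b(t))\to\psi(\xi)\quad\text{locally uniformly as }t\to\infty .
\end{equation}
Since $w>0$ on $\T\setminus\{0\}$, it follows that $w(\theta)\asymp1/b^{-1}(1/|\theta|)$ on $\T$. Hence for every $\eps>0$, all $t\ge1$ and all $\xi\in b(t)\T$,
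\begin{equation}\label{potter}
c_\eps\min(|\xi|^{\alpha-\eps},|\xi|^{\alpha+\eps})\le t\,w(\xi/b(t))\le C_\eps\max(|\xi|^{\alpha-\eps},|\xi|^{\alpha+\eps}).
\end{equation}
The inequality $1-\cos2x\le4(1-|\cos x|)$ gives $1-|\phi(\theta)|\ge w(2\theta)/4$. As $\theta\mapsto2\theta$ preserves the measure on the torus,
\begin{equation}\label{sup}
\|p_n\|_\infty\le\int|\phi|^n\le\int e^{-nw/4}\le Cb(n)^{-d},\qquad n\ge1.
\end{equation}
If $\rho>1$, we use \eqref{sup} on $\{w>1/r\}$ and \eqref{potter} on $\{w\le1/r\}$ to get
\begin{equation}\label{tail}
\int|\phi|^rw^{-s}\le Cr^sb(r)^{-d}\quad(s=\tfrac12,1),\qquad\|G^{\ge r}\|_\infty\le Cr\,b(r)^{-d}.
\end{equation}
We use the local limit theorem \cite{Rv} in a form which is valid for both periods:
\begin{equation}\label{llt}
\sup_x\big|b(n)^d\big(p_n(x)+p_{n+1}(x)\big)-2q_1(x/b(n))\big|\to0 .
\end{equation}
Summing over time and using \eqref{tail}, we obtain for $\rho>1$ and $\delta>0$
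\begin{equation}\label{kernel}
\sup_x\big|n^{-1}b(n)^dG^{\ge\delta n}(x)-u^\delta(x/b(n))\big|\to0 .
\end{equation}
Finally, $e^{\ii\theta\cdot S_k}-1+w(\theta)\sum_{j<k}e^{\ii\theta\cdot S_j}$ is a martingale whose increments have variance at most $2w(\theta)$. Doob's inequality if $mw(\theta)\le1$, and the trivial bound otherwise, give
\begin{equation}\label{doob}
\Big\|\max_{k\le m}|e^{\ii\theta\cdot S_k}-1|\Big\|_2\le C\sqrt{m\,w(\theta)}.
\end{equation}

\subsection*{Capacity decomposition}
The mutual energy of two finite measures on $\Z^d$ is
\[
\cE(\sigma,\tau)=\sum_{x,y}\sigma(x)G(x-y)\tau(y)=\int\frac{\hat\sigma\,\overline{\hat\tau}}{w}.
\]
We define $\cE^{<r}$ and $\cE^{\ge r}$ by replacing $G$ with $G^{<r}$ and $G^{\ge r}$. The last exit decomposition gives $\bP_x(T_A<\infty)=G*e_A(x)$. Together with the Cauchy--Schwarz inequality for $\cE$, it yields $\Capa(A)=1/I(G,A)$. Note also that $e_{A\cup B}\le e_A$ on $A$.

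We shall use a version of the interlacement intensity measure of \cite{Sz}. Let $Q$ be the sum over $x\in\Z^d$ of the laws of the two-sided walk which is at $x$ at time $0$. This measure is invariant under time shifts. Enumerate $\Z^d$. For a two-sided path $\omega$ let $\tau$ be the time of its first visit to the lowest-numbered site that it visits, and set $\nu=Q(\,\cdot\cap\{\tau=0\})$. For finite $A$ let $H_A$ be the set of paths which hit $A$, and let $\tau_A\in\Z$ be the time of the first visit to $A$. For a shift-invariant event $E$,
\begin{equation}\label{nu}
\nu(E\cap H_A)=\sum_kQ(E,\tau=0,\tau_A=k)=\sum_kQ(E,\tau=-k,\tau_A=0)=Q(E,\tau_A=0).
\end{equation}
In particular $\Capa(A)=\nu(H_A)$ and $\chi(A,B)=\nu(H_A\cap H_B)$. Thus $\chi$ is non-negative and increasing in both arguments. Moreover, $c_n-c_{n-1}=\bE[\nu(H_{\{0\}}\setminus H_{\cR[1,n]})]$ is non-increasing in $n$. Hence $\mu_n$ is non-increasing and $c_n-c_{n-1}\ge\mu$.

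\begin{lemma}\label{dec}
For finite $A,B\subset\Z^d$ we have $\cE(e_A,e_B)\le\chi(A,B)\le2\cE(e_A,e_B)$. For every $r\ge1$,
\[
2\cE(e_A,e_B)-\chi(A,B)\le2\cE^{<r}(e_A,e_B)+\|G^{\ge r}\|_\infty\,\chi(A,B)\big(\Capa(A)+\Capa(B)\big)+|A\cap B|.
\]
\end{lemma}

\begin{proof}
By \eqref{nu}, $\chi(A,B)=Q(H_B,\tau_A=0)\ge\sum_xe_A(x)\bP_x(T_B<\infty)=\cE(e_A,e_B)$.

Let $D=A\cup B$. Since $\cE(e_D,e_A)=\Capa(A)$ and $\cE(e_D,e_B)=\Capa(B)$,
\[
\chi(A,B)=\sum_xe_D(x)\big(G*e_A(x)+G*e_B(x)-1\big)=\cE(\one_Ae_D,e_B)+\cE(\one_Be_D,e_A)-e_D(A\cap B).
\]
Put $\sigma_A=e_A-\one_Ae_D$ and $\sigma_B=e_B-\one_Be_D$. Then $0\le\sigma_A\le e_A$ and $0\le\sigma_B\le e_B$, and the two total masses add up to at most $\chi(A,B)$. We have
\[
2\cE(e_A,e_B)-\chi(A,B)=\cE(\sigma_A,e_B)+\cE(\sigma_B,e_A)+e_D(A\cap B)\ge0 .
\]
It remains to split $G$ at time $r$.
\end{proof}

By symmetry, the two parts of the path before and after a given time, seen from the position at that time, are independent walks. Therefore $\cC_{n_1}+\Capa(\cR[n_1,n_1+n_2])-\cC_{n_1+n_2}$ has the law of $\chi(\cR_{n_1},\cR'_{n_2})$. We put $M(n)=\bE[\chi(\cR_n,\cR_n')]$. Since $\bE[G(S_k)]=G^{\ge k}(0)$, Lemma \ref{dec} gives
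\begin{equation}\label{M}
M(n)=2c_n-c_{2n}\le2\sum_{i,j=0}^nG^{\ge i+j}(0).
\end{equation}

\begin{lemma}\label{mom}
Let $p\ge1$ be an integer.
\begin{itemize}
\item[(i)] $\|\chi(\cR_n,\cR'_n)\|_p\le C_pM(n)$ and $\|\cC_n\|_2\le\sqrt2\,c_n$.
\item[(ii)] If $f=\sum_{l\in\mathcal I}p_l$ with $\mathcal I\subset\{0,1,\dots\}$, and $n\le\infty$, then
\[
\Big\|\sum_{i,j=0}^nf(S_i-S_j')\Big\|_p\le C_p\sum_{l\in\mathcal I}\sum_{i,j=0}^nb(1+i+j+l)^{-d}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $(W,\kappa)$ be a $\sigma$-finite measure space and let $\cF_i=\sigma(X_1,\dots,X_i)$. Suppose that $Y_i(\omega)\ge0$, $\omega\in W$, are $\cF_i$-measurable variables such that
\[
\bE\Big[\sum_{j=i}^nY_j(\omega)\Bigm|\cF_i\Big]\le F(S_i,\omega),\qquad\sup_x\int_W F(x,\omega)^2\kappa(d\omega)\le M .
\]
We claim that $N=\sum_{i\le n}Y_i$ and an independent copy $N'$ satisfy
\begin{equation}\label{kac}
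\bE\Big[\Big(\int_W NN'\,d\kappa\Big)^p\Big]\le(p!)^2M^p .
\end{equation}
The left-hand side is the squared $L^2(\kappa^{\otimes p})$-norm of $\bE[N(\omega_1)\cdots N(\omega_p)]$. This norm is at most $p!\,\|\Theta_p\|$, where
\[
\Theta_p(\omega_1,\dots,\omega_p)=\bE\sum_{i_1\le\dots\le i_p\le n}Y_{i_1}(\omega_1)\cdots Y_{i_p}(\omega_p).
\]
Conditioning on $\cF_{i_{p-1}}$ and applying Minkowski's inequality in the variable $\omega_p$, we get $\|\Theta_p\|\le\sqrt M\,\|\Theta_{p-1}\|$. This proves \eqref{kac}.

For (i) take $\kappa=\nu$, $Y_i(\omega)=\one_{\{T_\omega=i\}}$ and $F(x,\omega)=\bP_x(T_\omega\le n)$, where $T_\omega$ is the hitting time of the trace of $\omega$. Then $\int_W F(x,\cdot)^2d\nu=M(n)$. Also, by the strong Markov property,
\[
\bE[\cC_n^2]\le2\iint\bP(T_{\omega_1}\le T_{\omega_2}\le n)\,\nu(d\omega_1)\nu(d\omega_2)\le2c_n^2 .
\]

For (ii) take the counting measure on $\mathcal I\times\Z^d$ and $Y_i(l,z)=(p_{\lfloor l/2\rfloor}+p_{\lceil l/2\rceil})(S_i-z)$. The sum to be estimated is at most $\int_W NN'd\kappa$. We may take $M$ to be the sum of $(p_{i+j+2\lfloor l/2\rfloor}+2p_{i+j+l}+p_{i+j+2\lceil l/2\rceil})(0)$ over $l\in\mathcal I$ and $i,j\le n$. Now apply \eqref{sup}, and monotone convergence if $n=\infty$.
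\end{proof}

Consider a family $Z[m,n]$ in which $Z[m,m+k]$ is a function of $X_{m+1},\dots,X_{m+k}$ that depends on $k$ only. Write $Z_n=Z[0,n]$ and
\[
\Delta_Z(n)=\max_{n_1,n_2\le n}\big\|Z_{n_1+n_2}-Z_{n_1}-Z[n_1,n_1+n_2]\big\|_2 .
\]
We regard $\cC_n$ and $J_n$ as such families. The same goes for $J_n^{<r}$ and $J_n^{\ge r}$, in which $G$ is replaced with $G^{<r}$ and $G^{\ge r}$. With $\ell_n=\sum_{i=1}^n\delta_{S_i}$, the difference above has the law of $-\chi(\cR_{n_1},\cR'_{n_2})$ for $\cC$ and of $\cE(\ell_{n_1},\ell'_{n_2})$ for $J$, and this holds jointly.

\begin{lemma}\label{dyadic}
For $n\ge2$,
\[
\sd(Z_n)\le C\sqrt n\,\sd(Z_1)+C\sum_{2^i<n}\sqrt{n/2^i}\,\Delta_Z(2^i).
\]
If $\Delta_Z(n)\le Cn^\beta$ for some $\beta<1/2$, then $\Var(Z_n)/n$ has a finite limit.
\end{lemma}

\begin{proof}
The sequence $s(n)=\max_{k\le n}\sd(Z_k)$ satisfies $s(2n)\le\sqrt2\,s(n)+\Delta_Z(n)$, and iteration gives the first claim. In the second case we get $s(n)\le C\sqrt n$. Hence
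\[
\Var(Z_{n+m})\le\Var(Z_n)+\Var(Z_m)+C(n+m)^{1/2+\beta},
\]
where we may take $\beta\ge0$. Hammersley's lemma \cite[Theorem 2]{Ham} states that $a_n/n$ converges if $a_n\ge0$ and $a_{n+m}\le a_n+a_m+d_{n+m}$ with $d_n$ non-decreasing and $\sum d_n/n^2<\infty$. It applies here.
\end{proof}

\section{On the mean of $\{\cC_n\}_{n\ge0}$}

Testing the variational formula with $\ell_n/n$ and applying Jensen's inequality, as in \cite[Section 2]{CSS}, we get
\begin{equation}\label{lower}
c_n\ge\frac{n^2}{\bE[\cE(\ell_n,\ell_n)]}\ge\frac{n}{2\sum_{k<n}G^{\ge k}(0)} .
\end{equation}
In particular $\mu>0$ whenever $\sum_kkp_k(0)<\infty$. The next lemma shows that \eqref{lower} has the right order.

\begin{lemma}\label{mean}
If $\rho\ge2$, then $c_n\asymp n/L(n)$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{lower} and \eqref{tail}. For the upper bound let $\sigma=\bE[e_{\cR_n}]$. By \eqref{doob} and Lemma \ref{mom}(i), $|\hat\sigma-c_n|\le Cc_n\sqrt{nw}$. Thus $|\hat\sigma|\ge c_n/2$ on $\{w\le c/n\}$, and this set has measure at least $c\,b(n)^{-d}$ by \eqref{potter}. Lemma \ref{dec} yields
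\[
M(n)\ge\cE(\sigma,\sigma)=\int\frac{|\hat\sigma|^2}{w}\ge c\,c_n^2\,n\,b(n)^{-d}.
\]
By \eqref{M},
\begin{equation}\label{rec}
\frac1{\mu_{2n}}-\frac1{\mu_n}=\frac{nM(n)}{c_nc_{2n}} .
\end{equation}
As $c_{2n}\le2c_n$, the right-hand side is at least $c\,n^2b(n)^{-d}$. Summing over powers of two and using monotonicity, we get $1/\mu_n\ge cL(n)$.
\end{proof}

\section{Error term estimates}

In this section $2\le\rho\le5/2$. The function $L$ is slowly varying, so
\[
a(n):=h(n)/L(n)^2\asymp\mu_n^2h(n)=c_n^2\,n\,b(n)^{-d}
\]
is regularly varying with index $3-\rho\in[1/2,1]$. Moreover $a(n)/c_n\asymp n^2b(n)^{-d}/L(n)\to0$.

\begin{lemma}\label{short}
For $1\le r\le n$ and $n_1,n_2\le n$,
\[
\bE\big[\cE^{<r}(e_{\cR_{n_1}},e_{\cR'_{n_2}})\big]\le C(r/n)^{1/3}a(n),\qquad\|\cE^{<r}(\ell_n,\ell_n')\|_4\le C(r/n)^{1/3}h(n).
\]
\end{lemma}

\begin{proof}
Cover $\cR_{n_1}$ by the sets $\cR[t,2t\wedge n_1]$, where $t\in\{0,1,2,4,8,\dots\}$ and $t\le n_1$. Then $e_{\cR_{n_1}}$ is at most the sum of their equilibrium measures. The mean of the $t$-th measure is the convolution of $p_t$ with a measure of mass at most $c_t$. Do the same for $\cR'_{n_2}$. By \eqref{sup}, \eqref{tail} and Lemma \ref{mean}, the first expectation is at most
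\[
\sum_{t,t'}c_tc_{t'}\sum_{l<r}\|p_{t+t'+l}\|_\infty\le C\sum_{t=2^i\le n}c_t^2\,\frac{\min(t,r)}{b(t)^d}\le C\sum_{t=2^i\le n}a(t)\min(1,r/t).
\]
The first claim follows since $a(t)\le C(t/n)^{1/3}a(n)$. By Lemma \ref{mom}(ii), the second quantity is at most $C\sum_{k\le3n}k^{-1}h(k)\min(1,r/k)$, which is bounded in the same way.
\end{proof}

Take $r=n$ and bound $\cE^{\ge n}$ by \eqref{tail}. With Lemmas \ref{dec} and \ref{mom} this gives
\begin{equation}\label{four}
\|\chi(\cR_n,\cR_n')\|_4\le CM(n)\le Ca(n),\qquad\|\cE(\ell_n,\ell_n')\|_4\le Ch(n).
\end{equation}
Hence $1-\mu_{2n}/\mu_n=M(n)/(2c_n)\to0$, so that $\mu_n$ is slowly varying. Lemma \ref{dyadic} shows that $\sd(\cC_n)\le Ca(n)=o(c_n)$ if $\rho<5/2$. If $\rho=5/2$, it shows that $\sd(\cC_n)\le n^{1/2+o(1)}$, and then also
\begin{equation}\label{murate}
0\le\mu_n-\mu=\sum_{j\ge0}\frac{M(2^jn)}{2^{j+1}n}\le n^{-1/2+o(1)} .
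\end{equation}

\begin{proposition}\label{main}
We have
\[
\max_{n_1,n_2\le n}\big\|\chi(\cR_{n_1},\cR'_{n_2})-2\mu_n^2\,\cE(\ell_{n_1},\ell'_{n_2})\big\|_2=o(a(n)).
\]
If $\rho=5/2$, the left-hand side is $O(n^\beta)$ for some $\beta<1/2$, also with $\mu$ in place of $\mu_n$.
\end{proposition}

\begin{proof}
Let $A=\cR_{n_1}$ and $B=\cR'_{n_2}$, and let $D$ be the difference inside the norm. Fix integers $1\le m\le r\le n$.

\emph{Step 1.} We have $\bE|A\cap B|\le\sum_{i,j\le n}p_{i+j}(0)\le CL(n)$. Lemmas \ref{dec}, \ref{mom} and \ref{short}, with \eqref{tail} and \eqref{four}, give
\[
\bE\big|\chi(A,B)-2\cE(e_A,e_B)\big|\le C(r/n)^{1/3}a(n)+C\,r\,b(r)^{-d}a(n)\,c_n+CL(n).
\]

\emph{Step 2.} Let $\tau=e_A-\mu_n\ell_{n_1}$. We claim that
\begin{equation}\label{tau}
\bE|\hat\tau(\theta)|\le Cn\mu_m\big(\eta+\sqrt{m\,w(\theta)}\big),\qquad\eta=1-\frac{\mu_n}{\mu_m}+\frac mn+\frac{\sd(\cC_m)}{c_m}.
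\end{equation}
Let $k=\lfloor n_1/m\rfloor$. Put $A_j=\cR[(j-1)m,jm]$ for $j\le k$, and $A_{k+1}=\cR[km,n_1]$. The measure $\sum_je_{A_j}-e_A$ is non-negative. Its expected mass is at most
\[
(k+1)c_m-c_{n_1}\le n(\mu_m-\mu_n)+c_m .
\]
For $j\le k$, with the sum and the maximum taken over $(j-1)m<i\le jm$,
\[
\Big|\hat e_{A_j}(\theta)-\mu_n\sum_ie^{\ii\theta\cdot S_i}\Big|\le|\Capa(A_j)-m\mu_n|+(\Capa(A_j)+m\mu_n)\max_i\big|e^{\ii\theta\cdot(S_i-S_{(j-1)m})}-1\big| .
\]
By \eqref{doob} and Lemma \ref{mom}(i), the mean of the right-hand side is at most
\[
\sd(\cC_m)+m(\mu_m-\mu_n)+Cc_m\sqrt{m\,w(\theta)} .
\]
The last block contributes at most $2c_m$ on average. Summation proves \eqref{tau}. The same bound holds for $\tau'=e_B-\mu_n\ell'_{n_2}$.

\emph{Step 3.} We have
\[
\cE^{\ge r}(e_A,e_B)-\mu_n^2\cE^{\ge r}(\ell_{n_1},\ell'_{n_2})=\cE^{\ge r}(\tau,e_B)+\cE^{\ge r}(\mu_n\ell_{n_1},\tau').
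\]
The Fourier transform of $G^{\ge r}$ is $\phi^r/w$. By independence, \eqref{tau} and \eqref{tail}, the $L^1$-norm of this expression is at most
\[
c_n\int\big(\bE|\hat\tau|+\bE|\hat\tau'|\big)\frac{|\phi|^r}{w}\le C\,c_n\,n\mu_m\,\frac r{b(r)^d}\Big(\eta+\sqrt{m/r}\Big).
\]
The corresponding terms with $\cE^{<r}$ are bounded by Lemma \ref{short}. Since $rb(r)^{-d}\le C(n/r)^2\,nb(n)^{-d}$, we arrive at
\[
\frac{\bE|D|}{a(n)}\le C\bigg[\Big(\frac rn\Big)^{1/3}+\frac{L(n)}{a(n)}+\Big(\frac nr\Big)^2\bigg(\frac{a(n)}{c_n}+\frac{\mu_m}{\mu_n}\Big(\eta+\sqrt{m/r}\Big)\bigg)\bigg].
\]

Choose $r=\lfloor\eps n\rfloor$ and $m=\lfloor\delta n\rfloor$. Letting $n\to\infty$, then $\delta\to0$ and then $\eps\to0$, we obtain $\bE|D|=o(a(n))$ uniformly in $n_1,n_2$. If $\rho=5/2$, choose instead $r=\lfloor n^{19/20}\rfloor$ and $m=\lfloor n^{1/2}\rfloor$. Then $\eta\le n^{-1/4+o(1)}$, and so $\bE|D|\le Cn^{-1/60}a(n)$. In both cases we conclude by $\|D\|_2\le\|D\|_1^{1/3}\|D\|_4^{2/3}$ and \eqref{four}. The replacement of $\mu_n$ with $\mu$ is justified by \eqref{murate} and \eqref{four}.
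\end{proof}

\section{Variance estimates}

In this section $\rho=5/2$. Then $h(n)^2/n=n^5b(n)^{-2d}$ is slowly varying, and
\begin{equation}\label{hg}
h(n)^2=o(n\,g(n)).
\end{equation}
For a function $F$ on the torus we abbreviate $F_j=F(\theta_j)$ and $F_\pm=F(\theta_1\pm\theta_2)$. Put
\[
s=1-\phi_1\phi_2,\qquad H=\frac{s}{w_1^2w_2^2}\Big(\frac s{2w_+}+\frac s{2w_-}-1\Big).
\]

\begin{lemma}\label{mart}
Let $0\le r<n$, $f=\sum_{r\le l<n}p_l$ and $v(r,n)=\iint\hat f_1\hat f_2H$. Then $v(r,n)\ge0$ and
\[
\big|\sd(J_n^{\ge r})-\sqrt{(n+1)\,v(r,n)}\big|\le Ch(n).
\]
\end{lemma}

\begin{proof}
By \eqref{tail}, $J_n^{\ge r}$ differs from $J_n^f=\sum_{0\le i<k\le n}f(S_k-S_i)$ by at most $Ch(n)$. Extend the walk to negative times, and now let $\cF_k=\sigma(X_i:i\le k)$. Put $\tilde f=G*f$, so that $p_1*\tilde f=\tilde f-f$. Define the stationary sequences
\[
\Phi_k=\sum_{i\le k}\tilde f(S_k-S_i),\qquad D_k=\Phi_k-\bE[\Phi_k\mid\cF_{k-1}].
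\]
By \eqref{sup} and $2<\rho<3$,
\begin{equation}\label{triple}
\sum_{l<n}\sum_{i,j\ge0}b(1+i+j+l)^{-d}\le Ch(n).
\end{equation}
The Markov property thus gives $\|\Phi_0\|_2\le\sqrt2\,\|G*\tilde f\|_\infty\le Ch(n)$. Further,
\[
\sum_{i\le k}f(S_k-S_i)=\tilde f(0)+\Phi_k-\Phi_{k+1}+D_{k+1}.
\]
Summing over $0\le k\le n$, we obtain
\[
J_n^f=\mathrm{const}+\sum_{k=1}^{n+1}D_k+\Phi_0-\Phi_{n+1}-\sum_{k=0}^n\sum_{i<0}f(S_k-S_i).
\]
The last double sum has $L^2$-norm at most $Ch(n)$, by Lemma \ref{mom}(ii) and \eqref{triple}. The $D_k$ are orthogonal, so it remains to show that $\bE[D_1^2]=v(r,n)$.

The variable $D_1$ is the $L^2$-limit, as $N\to\infty$, of
\[
\sum_{i=0}^N\big(\tilde f(X_1-S_{-i})-p_1*\tilde f(-S_{-i})\big)=\int\frac{\hat f}{w}\,\big(e^{\ii\theta\cdot X_1}-\phi\big)\sum_{i=0}^Ne^{-\ii\theta\cdot S_{-i}} .
\]
The second moment of this expression equals
\[
\iint\frac{\hat f_1\hat f_2}{w_1w_2}(\phi_+-\phi_1\phi_2)\,Q_N,\qquad Q_N=\sum_{t=0}^N\phi_+^t\Big(1+\sum_{j=1}^{N-t}(\phi_1^j+\phi_2^j)\Big).
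\]
Let $\tilde w=1-|\phi|$. The integrand is bounded by $2n^2(\tilde w_1\tilde w_2\tilde w_+)^{-1}(\tilde w_1^{-1}+\tilde w_2^{-1})$. This is integrable by the Cauchy--Schwarz inequality, because $\int\tilde w^{-2}<\infty$ by \eqref{sup}. Almost everywhere $Q_N\to s/(w_1w_2w_+)$, and $\phi_+-\phi_1\phi_2=s-w_+$. Hence
\[
\bE[D_1^2]=\iint\hat f_1\hat f_2\,\frac{s}{w_1^2w_2^2}\Big(\frac s{w_+}-1\Big).
\]
Averaging over $\theta_2\mapsto\pm\theta_2$ finishes the proof.
\end{proof}

The last averaging produces a cancellation, which is the key to the next lemma.

\begin{lemma}\label{v}
We have $0<\Lambda<\infty$. If $g(\infty)=\infty$, then $v(0,n)\sim\Lambda g(n)$. If $g(\infty)<\infty$, then $\sup_{n>r}v(r,n)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $V_j=1-\cos(\theta_j\cdot X_1)\in[0,2]$, so that $\bE[V_j]=w_j$. Put
\begin{align*}
\bar w&=\tfrac12(w_++w_-)=w_1+w_2-\bE[V_1V_2],\\
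\delta&=\tfrac12(w_+-w_-)=\bE[\sin(\theta_1\cdot X_1)\sin(\theta_2\cdot X_1)].
\end{align*}
Then $0\le s,\bar w\le w_1+w_2$ and $\delta^2\le4w_1w_2$. Also $|s-\bar w|=|\bE[V_1V_2]-w_1w_2|\le2\min(w_1,w_2)$. The bracket in the definition of $H$ equals $(\bar w(s-\bar w)+\delta^2)/(w_+w_-)$. Therefore
\begin{equation}\label{H}
\frac{|H|}{w_1w_2}\le\frac{8(w_1+w_2)}{w_1^2w_2^2w_+w_-}.
\end{equation}

Partition $\T^2$, up to a null set, into the shells $\Sigma_j=\{1<e^j(w_1+w_2)\le e\}$, $j\ge-1$, and put $g_j=e^{5j}b(e^j)^{-2d}$. By slow variation, $g_j\sim g(\lfloor e^j\rfloor)-g(\lfloor e^{j-1}\rfloor)$. On each shell one of $w_1,w_2$ is bounded from below. Thus \eqref{H} is integrable there, by $\int w^{-2}<\infty$ and the Cauchy--Schwarz inequality.

For large $j$ substitute $\theta_i=\xi_i/b(e^j)$. By \eqref{wlim}, $e^{-5j}\one_{\Sigma_j}H/(w_1w_2)$ converges a.e.\ to the integrand in the definition of $\Lambda$, including the indicator of its domain. Fix $\alpha<\alpha'<d/2$. By \eqref{H} and \eqref{potter} the convergence is dominated by
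\[
C|\xi_1|^{-2\alpha'}|\xi_2|^{-2\alpha'}|\xi_1+\xi_2|^{-\alpha'}|\xi_1-\xi_2|^{-\alpha'}\,\one_{\{c\le\max(|\xi_1|,|\xi_2|)\le C\}},
\]
which is integrable for the same reason. Hence $\Lambda$ is finite, and
\begin{equation}\label{shell}
\iint_{\Sigma_j}\frac{|H|}{w_1w_2}\le Cg_j .
\end{equation}
The inequality $\bar w\le w_1+w_2$ gives $\psi_++\psi_-\le2(\psi_1+\psi_2)$ in the limit. By convexity of $1/x$, the integrand of $\Lambda$ is therefore non-negative. It is positive when $\xi_1+\xi_2$ is near $0$, so $\Lambda>0$.

We have $w\hat f=\phi^r-\phi^n$. If $g(\infty)<\infty$, then $|H|/(w_1w_2)$ is integrable by \eqref{shell}. Dominated convergence gives
\[
v(r,n)\le4\iint|\phi_1\phi_2|^r\frac{|H|}{w_1w_2}\xrightarrow[r\to\infty]{}0 .
\]

Let $g(\infty)=\infty$ and $r=0$. If $j\to\infty$ and $ne^{-j}\to\infty$, then $\phi(\xi/b(e^j))^n\to0$ for $\xi\ne0$. In this regime the contribution of $\Sigma_j$ to $v(0,n)$ is $(\Lambda+o(1))g_j$. In general it is at most $Cg_j\min(1,n^2e^{-2j})$ in absolute value, by \eqref{shell} and $|\hat f|\le\min(n,2/w)$. For any fixed $j_0$, the shells with $j\le j_0$ or $j\ge\log n-j_0$ thus contribute $O(1+h(n)^2/n)$, which is $o(g(n))$ by \eqref{hg}. The result follows.
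\end{proof}

\begin{proposition}\label{var}
If $g(\infty)=\infty$, then $\Var(\cC_n)\sim4\mu^4\Lambda\,ng(n)$. If $g(\infty)<\infty$, then $\Var(\cC_n)/n$ has a finite limit.
\end{proposition}

\begin{proof}
Fix $r\ge0$ and let $Z=\cC+2\mu^2J^{\ge r}$. By Lemma \ref{mom}(ii) and \eqref{triple}, $\Delta_{J^{<r}}(n)$ is bounded in $n$. Proposition \ref{main} thus gives $\Delta_Z(n)=O(n^\beta)$ with $\beta<1/2$. By Lemma \ref{dyadic}, $\sd(Z_n)/\sqrt n$ has a finite limit.

If $g(\infty)=\infty$, take $r=0$. Then $\sd(\cC_n)=2\mu^2\sd(J_n)+O(\sqrt n)$, and we apply Lemmas \ref{mart} and \ref{v} and \eqref{hg}. If $g(\infty)<\infty$, the same results show that
\[
\limsup_{n\to\infty}\frac{|\sd(\cC_n)-\sd(Z_n)|}{\sqrt n}\le2\mu^2\sup_{n>r}\sqrt{v(r,n)}\xrightarrow[r\to\infty]{}0 .
\]
Hence $\sd(\cC_n)/\sqrt n$ converges.
\end{proof}

\section{CLT for $\{\cC_n\}_{n\ge0}$}

The two lemmas of this section do not require (\textbf{A3}).

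\subsection*{Strict positivity of the variance}

\begin{lemma}\label{pos}
If $\mu>0$, then $\liminf_{n\to\infty}\Var(\cC_n)/n>0$.
\end{lemma}

\begin{proof}
Choose $x\ne0$ with $p_1(x)>0$, and an integer $k\ge1/\mu$. Among the first $n$ steps mark $\lfloor n/(2k)\rfloor$ disjoint blocks of $2k$ consecutive steps. Let $\mathcal G_j$ be the $\sigma$-field generated by the $j$-th block, and let $E_j$ be the event that this block reads $x,-x,\dots,x,-x$. On $E_j$, deleting the block removes at most one point from the range, and it leaves a walk with $n-2k$ i.i.d.\ steps. Hence
\[
\bE[\cC_n\mid E_j]\le c_{n-2k}+1\le c_n-2k\mu+1\le c_n-1 .
\]
The $\sigma$-fields $\mathcal G_j$ are independent, so Bessel's inequality gives
\[
\Var(\cC_n)\ge\sum_j\Var\big(\bE[\cC_n\mid\mathcal G_j]\big)\ge\sum_j\bP(E_j)=\lfloor n/(2k)\rfloor\,p_1(x)^{2k}.\qedhere
\]
\end{proof}

\subsection*{Proofs of Theorem \ref{T1} and Corollary \ref{C4}}

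\begin{lemma}\label{gauss}
If $\sd(\cC_n)\to\infty$ and $M(n)=o(\sd(\cC_n))$, then \eqref{CLT} holds.
\end{lemma}

\begin{proof}
Fix $k$ and let $m=\lfloor n/k\rfloor$. The variables $Y_j=\Capa(\cR[(j-1)m,jm])-c_m$ are i.i.d. By Lemma \ref{mom}(i),
\begin{equation}\label{blocks}
\Big\|\cC_n-c_n-\sum_{j=1}^kY_j\Big\|_4\le Ck(M(n)+1)=o(\sd(\cC_n)).
\end{equation}
In particular $\Var(\cC_n)\sim k\Var(\cC_m)$. Let $\kappa_n=\|\cC_n-c_n\|_4/\sd(\cC_n)$, for large $n$. For $k=2$ we obtain
\[
\kappa_n\le(1+o(1))\Big(\frac{\kappa_{\lfloor n/2\rfloor}^4+3}{2}\Big)^{1/4}+o(1),
\]
so $\kappa_n$ is bounded. By the Berry--Esseen theorem, the distribution function of $\sum_{j\le k}Y_j/(\sqrt k\,\sd(\cC_m))$ is within $C/\sqrt k$ of the standard normal one, with $C$ independent of $k$ and of large $m$. Use \eqref{blocks}, and let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
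We have $\mu>0$ by \eqref{lower}, so Lemma \ref{pos} applies. If $\rho>5/2$, then \eqref{M} and \eqref{tail} give $M(n)=O(n^\beta)$ for some $\beta<1/2$. Thus $\Var(\cC_n)/n$ converges, by Lemmas \ref{mom}(i) and \ref{dyadic}. If $\rho=5/2$, the variance is given by Proposition \ref{var}, and $M(n)\le Ch(n)=o(\sqrt{ng(n)})$ by \eqref{four} and \eqref{hg}. In all cases Lemma \ref{gauss} yields \eqref{CLT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
If $d=5$ and $\bE|X_1|^2<\infty$, Theorem \ref{T1} applies with $b(n)=\sqrt n$. In the remaining cases we claim that $\|p_n\|_\infty=o(n^{-5/2})$. Aperiodicity gives $w(\theta)\ge c|\theta|^2$ on $\T$, see \cite[Section 7]{Spitzer}. The first two inequalities in \eqref{sup} do not use (\textbf{A3}), so
\[
n^{d/2}\|p_n\|_\infty\le\int_{\sqrt n\,\T}e^{-nw(\xi/\sqrt n)/4}\,d\xi\le C .
\]
This proves the claim for $d\ge6$. If $\bE|X_1|^2=\infty$, then $\bE[(\xi\cdot X_1)^2]=\infty$ for all $\xi$ outside a proper subspace. For such $\xi$ we have $nw(\xi/\sqrt n)\to\infty$ by Fatou's lemma, so the integral tends to zero. This proves the claim for $d=5$.

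Now $\mu>0$ by \eqref{lower}, and $M(n)=o(\sqrt n)$ by \eqref{M}. Apply Lemmas \ref{pos} and \ref{gauss}.
\end{proof}

\section{The non-normal limit for $2\le d/\alpha<5/2$}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Reduction to a smooth kernel.} Fix $\delta\in(0,1)$. For given $n$ let $r=\lceil\delta n\rceil$ and $Z=\cC+2\mu_n^2J^{\ge r}$. For $t\le n$ we have $\mu_n\le\mu_t$, so $\Delta_Z(t)\le Ca(t)$ by \eqref{four}. Fix $\eta>0$. For $\eta n\le t\le n$, Proposition \ref{main}, the slow variation of $\mu_n$ and Lemma \ref{short} give the better bound
\[
\Delta_Z(t)\le\big(o(1)+C\delta^{1/3}\big)a(n).
\]
The index of $a$ exceeds $1/2$. Hence Lemma \ref{dyadic} yields, for some $\kappa>0$,
\[
\eps_\delta:=\limsup_{n\to\infty}\frac{\sd\big(\cC_n+2\mu_n^2J_n^{\ge r}\big)}{\mu_n^2h(n)}\le C\eta^\kappa+C\eta^{-1/2}\delta^{1/3}.
\]
As $\eta$ is arbitrary, $\eps_\delta\to0$ as $\delta\to0$.

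\emph{Convergence.} By Skorokhod's invariance principle \cite{Sko}, $S_{\lfloor nt\rfloor}/b(n)$ converges in law to $U_t$ in the space $D[0,1]$. The kernel $u^\delta$ is bounded and uniformly continuous. So \eqref{kernel} gives
\[
\frac{J_n^{\ge r}}{h(n)}\tod\Gamma_\delta:=\iint_{0<s<t<1}u^\delta(U_t-U_s)\,ds\,dt,
\]
jointly for finitely many values of $\delta$. These variables are bounded uniformly in $n$, so their moments converge as well. Consequently $\sd(\Gamma_\delta-\Gamma_{\delta'})\le(\eps_\delta+\eps_{\delta'})/2$, and $\Gamma_\delta-\bE[\Gamma_\delta]$ has an $L^2$-limit $\gamma$. Letting $n\to\infty$ and then $\delta\to0$ proves the convergence in law and the convergence of the variances.

\emph{The limit is not normal.} As in \cite{ASS4}, we show that it has a heavy tail. Splitting the time interval at $1/2$ and using scaling, we get
\[
\gamma=2^{\rho-3}(\gamma'+\gamma'')+B-\bE[B],\qquad B=\int_0^{1/2}\!\!\int_{1/2}^1u(U_t-U_s)\,dt\,ds .
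\]
Here $\gamma'$ and $\gamma''$ are copies of $\gamma$, and $\bE[B]<\infty$ because $1<\rho<3$. If $\gamma$ were normal or constant, we would have $\bP(B\ge x)\le Ce^{-cx^2}$.

On the other hand, $q_1$ is positive near the origin, so scaling gives $u(y)\ge c\eps^{\alpha-d}$ for $|y|\le2\eps$. We use the small ball estimate for symmetric stable processes \cite{Taylor}:
\begin{equation}\label{ball}
\bP\Big(\sup_{t\le1}|U_t|\le\eps\Big)\ge e^{-C\eps^{-\alpha}},\qquad0<\eps\le1 .
\end{equation}
It shows that $\bP(B\ge c\eps^{\alpha-d})\ge e^{-C\eps^{-\alpha}}$. This is a contradiction, since $2(d-\alpha)>\alpha$.

\emph{The mean.} If $L(\infty)<\infty$, then $\mu>0$ by Lemma \ref{mean}. Otherwise $\rho=2$, and \eqref{kernel} gives $G^{\ge k}(0)\sim q_1(0)kb(k)^{-d}$. Hence
\[
\bE[\cE(\ell_n,\ell'_n)]=\sum_{i,j=1}^nG^{\ge i+j}(0)\sim q_1(0)h(n)\int_0^1\!\!\int_0^1\frac{ds\,dt}{s+t}=2\log2\;q_1(0)h(n).
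\]
By Proposition \ref{main} and \eqref{rec},
\[
\frac1{\mu_{2n}}-\frac1{\mu_n}\sim2\log2\;q_1(0)\frac{h(n)}n\sim2q_1(0)\big(L(2n)-L(n)\big).
\]
Summing over powers of two and using slow variation, we get $1/\mu_n\sim2q_1(0)L(n)$.
\end{proof}

For the simple walk on $\Z^4$ we have $q_1(0)=4/\pi^2$ and $L(n)\sim\log n$. Thus $\mu_n\sim\pi^2/(8\log n)$, in agreement with \cite{ASS4}.

\section{The limit for $d/\alpha<2$}

In this section $1\le\rho<2$ and $N_n=b(n)^d/n$. To treat $\rho=1$ together with the other values we first kill the walk. Fix $z\in(0,1]$, put $\lambda=e^{-z/n}$, and let $\zeta$ be an independent time with $\bP(\zeta\ge k)=\lambda^k$. Define
\[
G_z^{\ge r}=\sum_{l\ge r}\lambda^lp_l,\qquad u_z^\eps=\int_\eps^\infty e^{-zt}q_t\,dt,\qquad G_z=G_z^{\ge0},\qquad u_z=u_z^0 .
\]
The last exit decomposition for the killed walk gives
\begin{equation}\label{killed}
\Capa_z(A):=\frac1{I(G_z,A)}=(1-\lambda)\sum_x\bP_x(T_A\le\zeta).
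\end{equation}
Thus $\Capa_z(A)$ is the mass of the sets that meet $A$, under the translation-invariant measure $\nu_z=(1-\lambda)\sum_x\bP_x(\cR_\zeta\in\cdot)$. As for $\nu$, it follows that $\bE[\Capa_z(\cR_k)]/k$ is non-increasing in $k$ and that $\|\Capa_z(\cR_n)\|_2\le\sqrt2\,\bE[\Capa_z(\cR_n)]$.

\begin{lemma}\label{meet}
For every $\eta\in(0,1)$ there is $\delta>0$ such that, for large $n$ and all $|y|\le\delta b(n)$,
\[
\bP\big(\cR_{\lfloor\eta n\rfloor}\cap(y+\cR'_\zeta)=\emptyset\big)\le\eta^2 .
\]
\end{lemma}

\begin{proof}
Let $Y_y=\#\{(i,j):0\le i,j\le m,\ S_i=y+S'_j\}$. By \eqref{llt} there is $\delta_0>0$ such that $\bE[Y_y]\ge cm^2b(m)^{-d}$ for large $m$ and $|y|\le\delta_0b(m)$. The Cauchy--Schwarz inequality and Lemma \ref{mom}(ii) give $\|Y_y\|_2\le\|Y_0\|_2\le Cm^2b(m)^{-d}$, since $\rho<2$. Hence $\bP(Y_y>0)\ge\pi_0$ for such $m$ and $y$, with a constant $\pi_0>0$.

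Choose $k$ with $(1-\pi_0)^k\le\eta^2/3$. For $\eps\le\eta^2/3$ put $n_0=0$ and $n_j=\lfloor\eps^{k+1-j}n\rfloor$, $1\le j\le k$. Let $E$ be the event that
\[
|S_{n_{j-1}}-y-S'_{n_{j-1}}|\le\delta_0\,b(n_j-n_{j-1})\quad\text{for all }1\le j\le k .
\]
By the Markov property, the probability that $E$ occurs and $\cR_{n_k}\cap(y+\cR'_{n_k})=\emptyset$ is at most $(1-\pi_0)^k$. By (\textbf{A3}), if we take first $\eps$ and then $\delta$ small, we have $\bP(E^c)\le\eta^2/3$ for large $n$. Finally, $\bP(\zeta<n_k)\le\eps$.
\end{proof}

The next proof applies the Markov property to each of two walks in turn. This is the idea behind the two-parameter maximal inequalities used in the potential theory of several processes, cf.\ \cite{FS}.

\begin{proposition}\label{thick}
We have $N_nI(G_z,\cR_n)\tod I(u_z,\cK)$, and the limit lies in $(0,\infty)$ a.s.
\end{proposition}

\begin{proof}
For $\eps>0$ let $s=\lfloor\eps n/2\rfloor$, and put
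\[
Z_n=\frac1{N_nI(G_z,\cR_n)}\le Z_{n,\eps}=\frac1{N_nI(G_z^{\ge2s},\cR_n)} .
\]
By the invariance principle, $\cR_n/b(n)$ converges in law to $\cK$ in the Hausdorff metric. By \eqref{llt} and \eqref{sup}, $N_nG_z^{\ge2s}(x)-u_z^\eps(x/b(n))\to0$ uniformly in $x$. The kernel $u_z^\eps$ is uniformly continuous and has a positive Fourier transform. Therefore $Z_{n,\eps}$ converges in law to $1/I(u_z^\eps,\cK)<\infty$.

By weak compactness of the probability measures on $\cK$, we have $I(u_z^\eps,\cK)\uparrow I(u_z,\cK)$ as $\eps\downarrow0$. The limit is finite, because for $\rho<2$ the occupation measure of $U$ on $[0,1]$ has finite expected energy. It thus suffices to prove that
\begin{equation}\label{goal}
\lim_{\eps\to0}\limsup_{n\to\infty}\bE[Z_{n,\eps}-Z_n]=0 .
\end{equation}
Note that $\bE[Z_n]$ is bounded. Indeed, $Z_n\le Z_{n,1}$ is tight, and $\bP(Z_n\ge\bE[Z_n]/2)\ge1/8$ by the Paley--Zygmund inequality.

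Fix $\eta\in(0,1)$ and take $\delta$ from Lemma \ref{meet}. Let $A$ be the set of sites within distance $\delta b(n)$ of $\cR_n$, and put
\[
F=\cR_{n+\lfloor\eta n\rfloor},\qquad F^*=\{y:\bP_y(T_F\le\zeta)\ge1-\eta\},
\]
where the probability refers to an independent walk. By \eqref{killed} the set $F^*$ is finite, and the strong Markov property of the killed walk gives $\Capa_z(F)\ge(1-\eta)\Capa_z(F^*)$.

Next, let $\omega$ be a fixed finite set. If $\omega$ meets $A$, there is a first time $i\le n$ at which $S_i$ is within distance $\delta b(n)$ of some $y\in\omega$. Given the walk up to this stopping time, Lemma \ref{meet} bounds the conditional mean of $\bP_y(T_F>\zeta)$ by $\eta^2$. By Markov's inequality, $y\in F^*$ with conditional probability at least $1-\eta$. Hence
\[
\bP(\omega\cap F^*\ne\emptyset)\ge(1-\eta)\,\bP(\omega\cap A\ne\emptyset).
\]
Integrating with respect to $\nu_z$, we obtain
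\begin{equation}\label{saus}
(1-\eta)^2\,\bE[\Capa_z(A)]\le\bE[\Capa_z(F)]\le(1+\eta)\,\bE[\Capa_z(\cR_n)].
\end{equation}

Finally, let $\sigma$ attain $I(G_z^{\ge2s},\cR_n)$, and consider the measure $\one_A(\sigma*p_s)$. Its $G_z$-energy is at most $\lambda^{-2s}I(G_z^{\ge2s},\cR_n)$. Its mass is at least $\bP(|S_s|\le\delta b(n))$, which exceeds $1-\eta$ for small $\eps$ and large $n$. Therefore $\Capa_z(A)\ge(1-\eta)^2e^{-z\eps}N_nZ_{n,\eps}$. Together with \eqref{saus} this gives
\[
\bE[Z_{n,\eps}]\le e^{z\eps}(1+\eta)(1-\eta)^{-4}\,\bE[Z_n],
\]
and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We remove the killing. Let $D=G-G_z$. Then
\[
\Big|\frac1{\cC_n}-I(G_z,\cR_n)-D(0)\Big|\le\max_{|x|\le\operatorname{diam}\cR_n}|D(x)-D(0)| .
\]
The Fourier transform of $D$ is $(1-\lambda)\phi/(w(1-\lambda\phi))$. Its modulus is at most $\min(1/w,\,ez/(nw^2))$. With $w_n(\xi)=nw(\xi/b(n))$ we get, for $|x|\le Rb(n)$,
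\[
N_n|D(x)-D(0)|\le C\int_{b(n)\T}\min\Big(\frac1{w_n},\frac z{w_n^2}\Big)\min(1,R^2|\xi|^2)\,d\xi .
\]
By \eqref{potter} and $d<2\alpha$, this tends to zero as $z\to0$, uniformly in $n$. Next, \eqref{llt} and \eqref{sup} give
\[
N_n(D(0)-t_n)=N_n\sum_{l\ge0}(\one_{\{l<n\}}-\lambda^l)p_l(0)\to\kappa_z:=\int_0^\infty(\one_{\{t<1\}}-e^{-zt})q_t(0)\,dt .
\]
On the other hand,
\[
\tilde u(y)=u_z(y)+\kappa_z+\int_0^\infty(1-e^{-zt})\big(q_t(y)-q_t(0)\big)\,dt .
\]
Since $|q_t(y)-q_t(0)|\le Ct^{-\rho}\min(1,|y|^2t^{-2/\alpha})$, the last integral is locally bounded in $y$ and tends to zero locally uniformly as $z\to0$. Hence $I(\tilde u,\cK)$ is finite and equals $\lim_{z\to0}(I(u_z,\cK)+\kappa_z)$. The sequence $\operatorname{diam}\cR_n/b(n)$ is tight. Applying Proposition \ref{thick} and letting $z\to0$, we conclude that
\begin{equation}\label{final}
N_n\Big(\frac1{\cC_n}-t_n\Big)\tod I(\tilde u,\cK).
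\end{equation}

If $\rho>1$, then $N_nt_n\to u^1(0)$ and $\tilde u=u-u^1(0)$. Since $I(u,\cK)\ge I(u_1,\cK)>0$, this proves (i). If $\rho=1$, then $N_nt_n\to\infty$ by \eqref{llt}. So \eqref{final} implies that $t_n\cC_n\to1$ in probability, and (ii) follows.

Finally, $\tilde u(y)\to\infty$ as $y\to0$, by Fatou's lemma. By \eqref{ball}, the finite variable $I(\tilde u,\cK)$ is therefore unbounded, and so it is not constant.
\end{proof}

\end{document}
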